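\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\eps}{\varepsilon}

\title{Cycle lengths in 3- and 4-connected Hamiltonian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s asked how many vertices force a Hamiltonian graph with independence number at most $k$ to have cycles of all lengths. The answer is $(2+o(1))k^2$, and the length missing from the extremal example is close to $2k$. We show that, once very short cycles are set aside, the quadratic bound is caused entirely by cuts of size two, and we find the correct exponent for every connectivity. A 3-connected Hamiltonian graph on $n\ge k^{3/2+o(1)}$ vertices has cycles of all lengths from $5$ to $n$, and the exponent $3/2$ is optimal. For 4-connected Hamiltonian graphs, $n\ge k^{1+o(1)}$ already gives all lengths from $O(\log n/\log(n/k))$ to $n$. Both results come from a structural description of Hamiltonian graphs which miss a cycle length.
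\end{abstract}

\section{Introduction}

A graph on $n$ vertices is \emph{Hamiltonian} if it has a cycle of length $n$, and \emph{pancyclic} if it has a cycle of each length $3,4,\dots,n$. Much of the work on these two properties is guided by the meta-conjecture of Bondy \cite{bondy}, which predicts that natural reasons for the first are, with few exceptions, also reasons for the second. A well-studied case is the theorem of Chv\'atal and Erd\H{o}s \cite{ce} that a graph is Hamiltonian when its connectivity $\kappa(G)$ is at least its independence number $\alpha(G)$. Jackson and Ordaz \cite{jo} conjectured that $\kappa(G)>\alpha(G)$ forces pancyclicity. After approximate results in \cite{ks,dms2}, Letzter \cite{letzter} confirmed this for all large graphs.

One can also take the Hamilton cycle as given, and ask what else is needed to obtain the other lengths. In 1972, Erd\H{o}s \cite{erdos} conjectured that a Hamiltonian graph with $\alpha(G)\le k$ is pancyclic once $n$ is a large enough multiple of $k^2$. His own bound of order $k^4$ was lowered by Keevash and Sudakov \cite{ks}, Lee and Sudakov \cite{ls} and Dankovics \cite{dank}. Dragani\'c, Munh\'a Correia and Sudakov \cite{dms} then proved that $n\ge(2+o(1))k^2$ suffices. This matches the following example. Arrange $k$ cliques of order $2k-2$ in a ring, and join consecutive cliques by pairwise disjoint edges. A cycle either stays in one clique or goes around the ring, so the length $2k-1$ does not occur.

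Much less is known when $n$ is far below $k^2$. Liu, Yang and Zeng \cite{lyz} recently answered a question from \cite{ks,dms} by finding a cycle of length $n-1$ whenever $n\ge 10^{114}k$. By iteration, all lengths from $10^{114}k$ to $n$ are present. At the other end, cycle-complete Ramsey numbers \cite{efrs,kls} give all lengths up to about $n/k$, apart from the very shortest. Rings of cliques show that all lengths strictly between $n/k$ and $2k$ can be missing. However, these rings are barely 2-connected, while the results on the Jackson--Ordaz conjecture need connectivity of order $k$. How much connectivity does it take to fill the gap?

Our main result is that connectivity four is enough, even when $n$ is almost linear in $k$. All logarithms are to base $2$, and we write
\[
\ell_0=\ell_0(n,k)=2+\frac{4\log n}{\log(n/k)}.
\]

\begin{thm}\label{thm:four}
There is a constant $A$ such that every 4-connected Hamiltonian graph with $\alpha(G)\le k$ and $n\ge 2^{A\sqrt{\log n}}\,k$ vertices has a cycle of every length from $\ell_0$ to $n$.
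\end{thm}

In particular, for fixed $\eps>0$ and large $k$, the condition $n\ge k^{1+\eps}$ gives every length from $6+4/\eps$ to $n$. Short cycles do have to be excluded. The non-bipartite Ramanujan graphs of \cite{lps} with large degree $d$ are 4-connected, are Hamiltonian by \cite{dmmps}, and have independence number $O(n/\sqrt d)$ and girth $\Omega(\log n/\log d)$. So $\ell_0$ cannot in general be lowered by more than a constant factor.

For 3-connected graphs the answer is neither linear nor quadratic.

\begin{thm}\label{thm:three}
There is a constant $A$ such that every 3-connected Hamiltonian graph with $\alpha(G)\le k$ and $n\ge 2^{A\sqrt{\log n}}\,k^{3/2}$ vertices has a cycle of every length from $5$ to $n$.

On the other hand, for every $t\ge3$ there is a 3-connected Hamiltonian graph with $\alpha(G)\le100t^2$ and more than $t^3+16t^2$ vertices which has no cycle with length in $[15t^2,16t^2]$.
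\end{thm}

Thus the number of vertices needed to force all but the very short cycle lengths is $k^{2+o(1)}$ for connectivity two, $k^{3/2+o(1)}$ for connectivity three, and $k^{1+o(1)}$ for any fixed larger connectivity.

Without a connectivity assumption, we show that a missing length always comes with a long ring. A cycle is \emph{isometric} if the distance between any two of its vertices is the same in the cycle as in the whole graph.

\begin{thm}\label{thm:iso}
For every $\eps>0$ there is $A$ with the following property. Let $G$ be a Hamiltonian graph with $\alpha(G)\le k$ and $n\ge2^{A\sqrt{\log n}}\,k$ vertices, whose longest isometric cycle has length $g$. Then $G$ has a cycle of every length from $\max\{\ell_0,(1+\eps)g\}$ to $n$.
\end{thm}

We have $g\le2\operatorname{diam}(G)+1$, and also $g\le2k+1$ because isometric cycles are induced. Together with the Ramsey bounds of \cite{efrs,kls}, Theorem~\ref{thm:iso} therefore recovers the threshold $(2+o(1))k^2$ of \cite{dms}.

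Our proofs use two recent preprints as black boxes: the theorem of Liu, Yang and Zeng, and the proof of Chv\'atal's toughness conjecture by Chen, Folz and Shan \cite{cfs}. Section~\ref{sec:prelim} states these and some classical tools, and then proves two key propositions. The first says that if a length is missing, then the independence number is nearly additive along any Hamilton cycle. The second bounds the length of a path in a locally 3- or 4-connected graph without long cycles, and is the source of the exponents $3/2$ and $1$. Section~\ref{sec:proof} combines them to prove the three theorems, and Section~\ref{sec:end} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}

We write $|H|$ for the number of vertices of a graph $H$. If $H$ is a subgraph or a vertex set of $G$, then $\alpha(H)$ is the independence number of the subgraph of $G$ \emph{induced} by its vertices. A graph is \emph{$\ell$-short} if it has no cycle of length $\ell$ or more. Minors of $\ell$-short graphs are $\ell$-short.

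Let $H$ be 2-connected and let $B$ be a component of $H-\{u,v\}$, where $\{u,v\}$ is a cut. The \emph{side} of $B$ is the graph induced by $V(B)\cup\{u,v\}$, with the edge $uv$ added if it is absent. It is a 2-connected minor of $H$. For a path $P$ of $H$, the vertices of $P$ in this side, taken in their order on $P$, form a path of the side.

\subsection{Standard tools}

We begin with the two recent results.

\begin{thm}[{\cite[Theorem 1.2]{lyz}}]\label{thm:lyz}
Let $G$ have a Hamilton path from $x$ to $y$. For all but at most $48\cdot10^{112}\alpha(G)+1$ vertices $v\notin\{x,y\}$, the graph $G-v$ has a Hamilton path from $x$ to $y$.
\end{thm}

Throughout, $K=10^{114}$. Deleting vertices one at a time gives the following.

\begin{lem}\label{lem:shorten}
\begin{enumerate}
\item[(i)] Let $P$ be a path with $\alpha(P)\le a$, and let $X\subseteq V(P)$ have size at most $a$. For every integer $t$ with $Ka\le t\le|P|$, there is a $t$-vertex path $P'$ with the same ends as $P$ and with $X\subseteq V(P')\subseteq V(P)$.
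\item[(ii)] If $G$ has no cycle of length $\ell$, then every cycle $Z$ of $G$ with $\alpha(Z)\le\ell/K$ has $|Z|<\ell$.
\end{enumerate}
\end{lem}

A graph $H$ is \emph{$t$-tough} if $|S|\ge tc$ whenever $H-S$ has $c\ge2$ components. The next statement, with this constant, is also contained in \cite[Lemma 3.1]{lyz}.

\begin{thm}[\cite{cfs}]\label{thm:tough}
Every $10^{52}$-tough graph on at least three vertices is Hamiltonian.
\end{thm}

We also need four classical results. In the first, $r(C_\ell,K_{k+1})$ is the least $n$ such that every $n$-vertex graph with independence number at most $k$ has a cycle of length $\ell$.

\begin{thm}[\cite{efrs}]\label{thm:efrs}
For $\ell\ge3$, $k\ge1$ and $x=\lfloor(\ell-1)/2\rfloor$,
\[
r(C_\ell,K_{k+1})\le\big((\ell-2)((k+1)^{1/x}+2)+1\big)k\le3\ell k(k+1)^{1/x}.
\]
\end{thm}

\begin{thm}[\cite{bs}]\label{thm:bs}
For $p\ge2$, a graph with $v$ vertices and more than $100p\,v^{1+1/p}$ edges has a cycle of length $2p$.
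\end{thm}

\begin{lem}[\cite{bs,ver}]\label{lem:theta}
Let $H$ be a non-bipartite graph consisting of a cycle and one chord. For every partition of $V(H)$ into two non-empty sets and every $1\le i<|H|$, there is a path of length $i$ in $H$ with one end in each set.
\end{lem}

\begin{thm}[\cite{dirac,bl}]\label{thm:bl}
Let $H$ contain a path of length $L$. If $H$ is 2-connected, it has a cycle of length at least $\sqrt L$. If $H$ is 3-connected, it has a cycle of length at least $2L/5$.
\end{thm}

\subsection{Independence along a Hamilton cycle}\label{sec:cells}

For a given $n$, put
\[
s=\big\lceil\sqrt{\log n}\,\big\rceil,\qquad R=2^s,
\]
so that $R^s\ge n$. We always take $n$ large enough that $R\ge5K\log n$. In this subsection, $G$ is an $n$-vertex graph with $\alpha(G)\le k$ and a Hamilton cycle $C$, and $G$ has no cycle of length $\ell$, where $R\le\ell\le n$. Lemma~\ref{lem:shorten}(ii) gives $\ell<Kk$.

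In a general Hamiltonian graph, the independence numbers of disjoint subpaths of $C$ can add up to much more than $k$. One missing length rules this out.

\begin{prop}\label{prop:cells}
The cycle $C$ can be partitioned into at most $R^{24}k/\ell$ subpaths $I$ with $\alpha(I)\le\ell/R$.
\end{prop}

The plan is to start with many disjoint cycles of small independence ratio, and to merge them along short pieces of a long cycle. By Lemma~\ref{lem:shorten}(ii), the merged cycles can never reach length $\ell$. Yet if the proposition fails, there will always be enough pieces to continue. The first lemma supplies the initial cycles. Its use of breadth-first search layers follows \cite{bs,efrs,ver}.

\begin{lem}\label{lem:start}
Let $X\subseteq V(G)$ with $|X|\ge R^{22}k$. Then $G[X]$ has disjoint cycles covering at least $|X|/8$ vertices, such that each of these cycles $Z$ has $\alpha(Z)\le R^{-20}|Z|$ and $|Z|<\ell$.
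\end{lem}

\begin{proof}
Choose a vertex of $G[X]$, let $B_i$ be the ball of radius $i$ around it, and take the least $i$ with $|B_{i+1}|\le2|B_i|$. Then $i\le\log n$. Keep the even layers or the odd layers of $B_i$, whichever contain more vertices. Delete $B_{i+1}$ and repeat in the remaining graph. The set $Y$ of kept vertices has $|Y|\ge|X|/4$. Each component of $G[Y]$ lies in a single layer of a breadth-first search tree, at depth at most $\log n$.

As long as some component is not $10^{52}$-tough, split it into $c\ge2$ components by deleting fewer than $10^{52}c\le K(c-1)$ vertices. There are never more than $k$ components, so at most $Kk$ vertices are deleted in all. Next discard the components $H$ with $|H|<R^{20}\alpha(H)$. These have at most $R^{20}k$ vertices in total. At least $|X|/8$ vertices remain, and each remaining component $H$ is Hamiltonian by Theorem~\ref{thm:tough}.

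Suppose that $|H|\ge\ell$. Since $H$ is neither bipartite nor a cycle, its Hamilton cycle together with a suitable chord is non-bipartite. Take the smallest subtree of the search tree which contains $V(H)$. Its root has at least two branches and lies $d\le\log n$ layers above $H$. By Lemma~\ref{lem:theta}, $H$ has a path of length $\ell-2d$ with exactly one end in the first branch. The tree closes this path to a cycle of length $\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cells}]
Let $\tau=\lfloor\ell/R\rfloor\ge\ell/(2R)$. Cut $C$ greedily into subpaths $I_1,\dots,I_M$ with $\alpha(I_i)=\tau$ for $i<M$ and $\alpha(I_M)\le\tau$. For $i<M$, choose an independent set $X_i\subseteq V(I_i)$ of size $\tau$, and let $X$ be the union of these sets. If $|X|<R^{22}k$, then $M\le1+2R^{23}k/\ell\le R^{24}k/\ell$ and we are done. So assume that $|X|\ge R^{22}k$.

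By Lemma~\ref{lem:shorten}(i), shorten each $I_i$ to at most $K\tau$ vertices, keeping its ends and its vertices in $X$. This gives a cycle $C'$ through $X$ with $|C'|\le2K|X|$. The sets $X_i$ lie in disjoint subpaths of $C'$, so
\begin{equation}\label{eq:spread}
\text{a subpath of $C'$ with $t$ vertices meets at most $t/\tau+2$ of the sets $X_i$.}
\end{equation}

For $j=0,\dots,s$ we construct a family of disjoint cycles in $G[V(C')]$, each with fewer than $\ell$ vertices. Every cycle $Z$ in it has a \emph{core} $W\subseteq V(Z)\cap X$, and the following hold.
\begin{enumerate}
\item[(a)] $|W|\ge R^{6+j}$.
\item[(b)] $\alpha(W)\le2^jR^{-20}|W|$.
\item[(c)] $|V(Z)\setminus W|\le(2^{j+1}-2)R^{-5}|W|$.
\item[(d)] The cores have total size at least $|X|/(8\cdot64^j)$.
\end{enumerate}
For $j=s$, properties (a) and (d) give a core with more than $n$ vertices, which is the contradiction we want. For $j=0$, take the cycles from Lemma~\ref{lem:start}, with $W=V(Z)$.

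Now suppose that we have the family for some $j<s$. Let $\mu$ be the total size of its cores, and put
\[
m=R^{6+j},\qquad\lambda=R^j,\qquad N=\mu/m.
\]
There are at most $N$ cycles. Since $64^s=R^6$, property (d) gives $|C'|\le R^8\mu$.

\medskip\noindent\textbf{Merging cycles.}
A \emph{section} of a cycle is a subpath with at most $m/8$ core vertices. Any subpath with at most $\lambda$ vertices is a section. All our merges have the following form. We take between $2$ and $2R$ cycles, and open each one between two distinct vertices of a section, deleting the part of the section between them. We then join the resulting paths into one cycle, using at most $3\lambda$ additional vertices per path. The new core consists of the surviving core vertices of the opened cycles.

The \emph{ancestors} of a cycle are the members of the $j$th family from which it has been built in this way. Its \emph{weight} $w$ is the total size of their cores. A cycle with $t$ ancestors has $t\le w/m$, and fewer than $2t$ openings were made in building it. Hence its core satisfies
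\begin{equation}\label{eq:weight}
w/2\le|W|\le w,
\end{equation}
and at most $6\lambda t\le R^{-5}w$ additional vertices were used. As $\alpha$ is subadditive, (b) and (c) hold for this cycle with $j+1$ in place of $j$. In particular $\alpha(Z)\le R^{-3}|W|$. If the cycles in a merge are all shorter than $\ell$, then the result has $|W|<2R\ell$, so $\alpha(Z)\le\ell/K$, and it too is shorter than $\ell$ by Lemma~\ref{lem:shorten}(ii). Thus all cycles we build are shorter than $\ell$.

By \eqref{eq:weight}, it now suffices to build disjoint cycles of weight at least $2Rm$ each, with total weight at least $\mu/32$.

A \emph{link} is a subpath of $C'$ with at most $\lambda$ inner vertices, whose ends lie on different cycles of the current family and whose inner vertices lie on none. As long as two cycles are joined by two disjoint links whose ends lie in a common section on each of the two cycles, merge them along these links. Consider the family at the end of this process. Call a cycle \emph{light} if its weight is below $2Rm$. We may assume that the light cycles have total weight at least $\mu/2$, since otherwise the other cycles are as required.

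\medskip\noindent\textbf{Finding many links.}
Orient $C'$, so that every link has a tail and a head.

\begin{claim*}
There are light cycles of total weight at least $\mu/4$, each of which has a section containing the tails of $R^{17}$ links.
\end{claim*}

\begin{proof}[Proof of Claim]
For each vertex $v$ of $C'$, find the last vertex at or before $v$ which lies on a cycle of the family, and assign $v$ to that cycle. The cycles which receive more than $4R^8$ times their weight have total weight at most $|C'|/(4R^8)\le\mu/4$. Let $Z$ be any other light cycle, with core $W$ and weight $w$. Since $w\le2|W|<2\ell$ and $w<2Rm$, it receives at most $\min\{8R^8\ell,8R^9m\}$ vertices. Suppose that these form $u$ maximal subpaths of $C'$, which we call runs.

Each $X_i$ is independent, so $W$ meets at least $|W|/\alpha(W)\ge R^{19}$ of these sets. The runs cover $W$, so \eqref{eq:spread} gives
\[
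R^{19}\le2u+8R^8\ell/\tau\le2u+16R^9.
\]
Thus $u\ge R^{19}/3$. At most $8R^9m/\lambda=8R^{15}$ runs have more than $\lambda$ vertices. Each of the other runs gives a link, from its last vertex in $Z$ to the vertex just after the run. So $Z$ contains the tails of at least $R^{19}/4$ links. As $Z$ can be partitioned into at most $16R$ sections, one section contains at least $R^{17}$ tails.
\end{proof}

For each cycle in the claim, fix exactly $R^{17}$ such links. Declare every cycle of the family to be a \emph{host} independently with probability $1/2$. A cycle from the claim is a \emph{donor} if it is not a host and at least half of its fixed links end on hosts. This has probability at least $1/4$, so we may choose an outcome in which the donors have total weight at least $\mu/16$. Keep only the fixed links from donors to hosts. They are pairwise disjoint, because distinct links can meet only when the head of one is the tail of the other.

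\medskip\noindent\textbf{Joining the donors.}
We give up the hosts and use them as connectors. Cut each host greedily into \emph{segments}, that is, subpaths with at most $\lambda$ vertices and at most $R^3$ heads of kept links. The number of segments is at most
\[
|C'|/\lambda+R^{17}N/R^3+N\le3R^{14}N.
\]
The kept links define a bipartite graph $\Gamma$ between donors and segments. It has no multiple edges, as a double edge would allow another merge of two cycles.

Choose vertex-disjoint cycles of length $4R$ in $\Gamma$ for as long as possible. Suppose that the unused donors still have total weight at least $\mu/32$. Then there are at least $N/(64R)$ of them, and they meet at least $R^{16}N/128$ edges. At most $N$ segments have been used, and these meet at most $R^3N$ edges. So the unused part of $\Gamma$ has at least $R^{16}N/256$ edges. Its number of vertices $v$ is at most $4R^{14}N$, and also at most $n$. For $p=2R$ we have $v^{1/p}\le2$, and therefore
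\[
100p\,v^{1+1/p}\le1600R^{15}N<R^{16}N/256.
\]
Theorem~\ref{thm:bs} gives another cycle of length $4R$, a contradiction.

The used donors thus have total weight at least $\mu/32$. Each chosen cycle of $\Gamma$ describes a merge of $2R$ donors: open each donor between its two tails, follow the links, and cross each segment between its two heads. The resulting cycles are disjoint and have weight at least $2Rm$. This completes the induction.
\end{proof}

\subsection{Paths in graphs without long cycles}

By Theorem~\ref{thm:bl}, a path in a 3-connected $\ell$-short graph has at most $3\ell$ vertices. We need a bound for a long stretch cut out of a 3- or 4-connected graph. Such a stretch may have many small cuts between its two ends.

\begin{defn}
A graph $H$ is \emph{$\kappa$-anchored} at two vertices $a,b$ if, for every $S\subseteq V(H)\setminus\{a,b\}$ with $|S|<\kappa$, each component of $H-S$ contains $a$ or $b$.
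\end{defn}

\begin{prop}\label{prop:anchored}
Let $\ell\ge3$, let $H$ be $\ell$-short and $\kappa$-anchored at $a,b$, and let $P$ be an $ab$-path. If $\kappa=3$, then $|P|=O(\ell^{3/2})$. If $\kappa=4$, then $|P|\le2^{O(\sqrt{\log\ell})}\ell$.
\end{prop}

We will split $H$ along cuts of size two, as in Tutte's decomposition of 2-connected graphs. It is convenient to replace the two anchors by edges.

\begin{defn}
Let $\kappa\in\{3,4\}$. A \emph{$\kappa$-strip} is a 2-connected graph $H$ with two distinct marked edges $e,f$ such that, for every set $S$ of fewer than $\kappa$ vertices, each component of $H-S$ contains an end of $e$ or $f$. Let $N_\kappa(\ell)$ be the largest number of vertices of a path in an $\ell$-short $\kappa$-strip, or $0$ if there is no such strip.
\end{defn}

The function $N_\kappa$ is non-decreasing, and finite by Theorem~\ref{thm:bl}. In the next two lemmas $\ell\ge3$.

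\begin{lem}\label{lem:insep}
Let $W$ be a set of more than $3\ell$ vertices on a path in an $\ell$-short graph $H$. Then there is a set $S$ of at most two vertices such that $W$ meets two components of $H-S$.
\end{lem}

\begin{proof}
Take a counterexample with fewest vertices. It is connected. If $S$ is a smallest cut and $|S|\le2$, then $W\setminus S$ lies in one component $B$ of $H-S$. Pass to $H[V(B)\cup S]$ if $|S|=1$, and to the side of $B$ if $|S|=2$. Every path of $H$ restricts to a path of this graph, so we get a smaller counterexample. Hence $H$ is 3-connected, contrary to Theorem~\ref{thm:bl}.
\end{proof}

\begin{lem}\label{lem:poles}
Let $P$ be an $ab$-path in an $\ell$-short graph $H$.
\begin{enumerate}
\item[(i)] If $H-S$ is connected whenever $|S|\le2$ and $a\notin S$, then $|P|\le4\ell$.
\item[(ii)] If $H$ is $\kappa$-anchored at $a,b$, where $\kappa\in\{3,4\}$, then $|P|\le2N_\kappa(\ell)+40\ell$.
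\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $|P|>4\ell$, and apply Lemma~\ref{lem:insep} to the set $W$ of all but the first $\ell$ vertices of $P$. The cut it gives must be $\{a,u\}$ with $u\in W$, and the two subpaths of $P-\{a,u\}$ lie in different components. Since $H-u$ is connected, the component containing $b$ has a neighbour of $a$. This component closes the subpath of $P$ from $a$ to $u$ to a cycle longer than $\ell$, a contradiction.

(ii) If two vertices each separate $a$ from $b$, then they are consecutive on $P$. Otherwise their deletion would leave a component with no anchor. So some block contains at least half of $P$, and this block is $\kappa$-anchored at the ends of its subpath of $P$. It therefore suffices to show that if $H$ is 2-connected and $|P|>20\ell$, then $|P|\le N_\kappa(\ell)+12\ell$.

Apply Lemma~\ref{lem:insep} to the vertices in positions $\ell+1,\dots,5\ell$ of $P$. We get a cut $\{u,v\}$ with $u$ in one of these positions. If $v$ is on $P$, then the subpath between $u$ and $v$ has fewer than $\ell$ vertices, because a component avoiding its interior closes it to a cycle. So the cut avoids $a$, and meets $P$ only in its first $6\ell$ vertices. It therefore leaves exactly two components, one containing $a$ and the other $b$. Let $H'$ be the side containing $b$, let $e=uv$, and let $P'$ be the restriction of $P$ to $H'$. Then $P'$ starts at an end of $e$, and $|P'|\ge|P|-6\ell$.

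Repeat this argument in $H'$, counting positions from $b$. We get a cut $\{u',v'\}$ which avoids $b$ and meets $P'$ only in its last $6\ell$ vertices. Each component that it leaves contains $b$ or an end of $e$. So there are exactly two, and the one without $b$ contains the start of $P'$. Let $H''$ be its side and let $f=u'v'$. Any path of $H$ from $V(H'')$ to $a$ or $b$ meets an end of $e$ or $f$ before it leaves $V(H'')$. Hence $H''$ is an $\ell$-short $\kappa$-strip, and it has a path with at least $|P|-12\ell$ vertices.
\end{proof}

The next lemma is a version of the Bondy--Locke theorem for cycles through two given edges. This is where connectivities three and four behave differently.

\begin{lem}\label{lem:through}
There is a constant $c\ge1$ with the following property. Let $H$ be a $\kappa$-strip which is 3-connected or a triangle. Let $w$ be the largest number of vertices of a path in $H$, and let $z$ be the largest length of a cycle through $e$ and $f$. Then
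\begin{enumerate}
\item[(i)] $w\le cz^2$;
\item[(ii)] if $\kappa=4$, then $w\le c\,(N_4(3z)+z)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $w\ge1000z$, so $H$ is 3-connected. By Theorem~\ref{thm:bl}, it has a cycle $Z_0$ with at least $w/4$ vertices. For each of $e,f$ which is not on $Z_0$, take a path through that edge which meets $Z_0$ exactly in its two ends. The union of $Z_0$ and these paths is 2-connected, so it has a cycle $Z$ through $e$ and $f$. Deleting the at most four ends from $Z_0$ leaves at most four pieces, whose vertices have degree two in the union. Each piece is therefore contained in $Z$ or disjoint from it. The largest piece has at least $w/16-1>z$ vertices, so it is a path $L$ disjoint from $Z$. It remains to bound $|L|$.

Deleting the edges $e$ and $f$ from $Z$ leaves two paths $T_1,T_2$, which we call \emph{rails}. One of them may be a single vertex. Any path between the ends of one rail which avoids the other rail extends to a cycle through $e$ and $f$, and so has at most $z$ vertices. An \emph{ear} is a path which joins two distinct vertices of the same rail and has no other vertex on $Z$. In particular, every ear has at most $z$ vertices.

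(i) For each rail $T_i$ with at least two vertices, add to $H-V(T_{3-i})$ a new vertex $y_i$ adjacent to the two ends of $T_i$. Let $B_i$ be the block containing $y_i$. Every vertex of $L$ sends three otherwise disjoint paths to $Z$, and two of them end on the same rail. So it lies on an ear, and hence in some $B_i$. A path meets a block in a subpath, so some $B_i$ contains a path with at least $|L|/2$ vertices. By Theorem~\ref{thm:bl}, it contains a cycle of length at least $\sqrt{|L|/2-1}$. Using two paths from $y_i$ to this cycle, we get a cycle through $y_i$ which is at least half as long. Thus $z+1\ge\frac12\sqrt{|L|/2-1}$, which proves (i).

(ii) Let $Q=H-V(Z)$. Any cycle in $Q$ is joined to $Z$ by three disjoint paths. Two of them end on the same rail, and give an ear containing at least half of the cycle. Hence all cycles in $Q$ have length at most $2z$, and $Q$ is $3z$-short.

Say that $y\in V(Z)$ \emph{sees} $p\in V(L)$ if some $yp$-path has no inner vertex on $Z$ or $L$. Suppose that distinct vertices of the same rail see $p$ and $p'$. Then $p$ and $p'$ are at distance at most $2z$ along $L$. Indeed, if the two paths have disjoint interiors, they form an ear together with the subpath of $L$ from $p$ to $p'$. Otherwise $p=p'$, or that subpath lies on a cycle of $Q$.

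Consequently, if at least two vertices of a rail see vertices of $L$, then everything seen from this rail lies in a subpath of $L$ with at most $8z+1$ vertices. Call this subpath a \emph{window}. If exactly one vertex of a rail sees a vertex of $L$, put it into a set $U$. Vertices of $L$ outside the windows are seen only from $U$. There is at least one window, since otherwise the set $U$, of size at most two, would separate $L$ from $Z$.

Suppose that there is exactly one window, so $|U|\le1$. Let $L'$ be the longest subpath of $L$ outside it. Take the graph induced by $L$ and by all components of $Q-V(L)$ with a neighbour on $L'$, and contract $L-V(L')$ to a vertex $a$. Call this minor $Q'$. Every vertex of $Q'$ other than $a$ has all its neighbours in $H$ among the vertices we took and $U$. If $|S|\le2$ and $a\notin S$, a component of $Q'-S$ without $a$ would therefore be a component of $H-(S\cup U)$ disjoint from $Z$. This is impossible in a 4-strip. Lemma~\ref{lem:poles}(i) gives $|L'|\le12z$, so $|L|=O(z)$.

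Finally, suppose that both rails give windows, so $U=\emptyset$. Let $L'$ be the longest subpath of $L$ outside the windows, with its two ends removed. Then $|L|\le3|L'|+O(z)$. Form $Q'$ as before, but contract the two components of $L-V(L')$ to vertices $a$ and $b$. The same argument shows that $Q'$ is 4-anchored at $a,b$. Lemma~\ref{lem:poles}(ii) gives $|L'|\le2N_4(3z)+120z$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anchored}]
By Lemma~\ref{lem:poles}(ii), it is enough to bound $N_\kappa(\ell)$. Take an $\ell$-short $\kappa$-strip with a path on $N_\kappa(\ell)$ vertices. A cut $\{u,v\}$ of a strip leaves exactly two components, one meeting $e$ and the other meeting $f$. Their sides are $\kappa$-strips, with marked edges $e,uv$ and $uv,f$ respectively. Cycles of lengths $z'$ and $z''$ through the marked edges of the two sides combine to a cycle of length $z'+z''-2$ through $e$ and $f$.

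Keep splitting until every piece is 3-connected or a triangle. Let $w_i$ and $z_i$ be the parameters of Lemma~\ref{lem:through} for the $i$th piece. We have $\sum(z_i-2)<\ell$ and $z_i\ge3$, and every piece is $\ell$-short. Hence
\[
N_\kappa(\ell)\le\sum_iw_i,\qquad\sum_iz_i\le3\ell,\qquad w_i\le3\ell.
\]
By Lemma~\ref{lem:through}(i), $w_i\le\min\{3\ell,cz_i^2\}\le z_i\sqrt{3c\ell}$. Summing gives $N_3(\ell)=O(\ell^{3/2})$.

For $\kappa=4$, let $h(x)=1+\max_{1\le\ell\le x}N_4(\ell)/\ell$, with $h(x)=1$ for $x<1$. Let $\ell\le x$ and $B\ge1$. At most $9B$ pieces have $3z_i>\ell/B$, and they contribute at most $27B\ell$ to $\sum w_i$. By Lemma~\ref{lem:through}(ii), every other piece has $w_i\le3cz_i\,h(x/B)$. It follows that
\[
h(x)\le28B+9c\,h(x/B).
\]
Taking $B=2^{\sqrt{\log\ell}}$ and iterating $\lceil\sqrt{\log\ell}\,\rceil$ times from $x=\ell$ gives $h(\ell)\le2^{O(\sqrt{\log\ell})}$.
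\end{proof}

\section{Proofs of Theorems \ref{thm:four}, \ref{thm:three} and \ref{thm:iso}}\label{sec:proof}

Let $G$ satisfy the hypothesis of one of the three theorems, with $A$ large, and define $R$ as in Section~\ref{sec:cells}. The hypothesis forces $\log n\ge A^2$, so $n$ is large. Also $2^{A\sqrt{\log n}}\ge R^{A/2}$. We may therefore assume that $n\ge R^{26}k$, and that $n\ge R^{26}k^{3/2}$ in Theorem~\ref{thm:three}. As in \cite{dms}, we treat three ranges of lengths separately. The construction for Theorem~\ref{thm:three} comes last.

\subsection{Lower range: up to $R$}

Let $\ell\le R$ and $x=\lfloor(\ell-1)/2\rfloor$. If $\ell\ge\ell_0$, then $x\ge2\log n/\log(n/k)$, so $(k+1)^{1/x}\le n^{1/x}\le\sqrt{n/k}$. Theorem~\ref{thm:efrs} gives $r(C_\ell,K_{k+1})\le3Rk\sqrt{n/k}\le n$. In the setting of Theorem~\ref{thm:three}, every $\ell\ge5$ has $x\ge2$, so $r(C_\ell,K_{k+1})\le3Rk\sqrt{k+1}\le n$. In both cases $G$ has a cycle of length $\ell$.

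\subsection{Upper range: from $Kk$ to $n$}

These lengths are present by Lemma~\ref{lem:shorten}(ii), applied to a Hamilton cycle.

\subsection{Middle range: from $R$ to $Kk$}

Suppose that $R\le\ell<Kk$ and that $G$ has no cycle of length $\ell$. Fix a Hamilton cycle $C$. We first show, without using connectivity, that a long stretch of $C$ has only short chords.

\begin{lem}\label{lem:structure}
There is a subpath $J$ of $C$ with $\lceil\ell n/(R^{25}k)\rceil$ vertices such that $\alpha(J)\le\ell/R$, and every edge of $G$ with an end in $J$ joins two vertices at distance less than $4\ell$ along $C$. Moreover, $G[V(J)]$ is $\ell$-short.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:cells}, partition $C$ into $M\le R^{24}k/\ell$ subpaths with independence number at most $\ell/R$. Call them \emph{cells}. Independently of this, partition $C$ into cyclically numbered \emph{arcs}, each with between $\ell$ and $2\ell$ vertices. Arc $i$ is \emph{open} if it sends an edge to some arc $t(i)\notin\{i-1,i,i+1\}$. Fix one such chord for every open arc.

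We claim that fewer than $9M$ arcs are open. Suppose not. Form a graph on the open arcs by joining $i$ to those of $i+1$, $t(i)-1$, $t(i)$ and $t(i)+1$ which are open. Its average degree is at most $8$, so it has an independent set of size $M$. Let $H$ consist of $C$ and the $M$ corresponding chords. If $i$ is selected, then the end of its chord in arc $i$ is the only end of a chord of $H$ in the arcs $i-1,i,i+1$. A cycle of $H$ through this chord must therefore contain all of arc $i-1$ or all of arc $i+1$. Thus every cycle of $H$ has length at least $\ell$.

Contract each cell of $H$ to a point. The resulting multigraph has $M$ vertices and $2M$ edges. It has a subgraph of minimum degree at least three, and hence a cycle on at most $2\log M+2$ vertices, possibly a loop or a double edge. This lifts to a cycle $Z$ of $H$ with
\[
\alpha(Z)\le(2\log n+2)\ell/R\le\ell/K.
\]
This contradicts Lemma~\ref{lem:shorten}(ii), and proves the claim.

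The open arcs cover at most $18M\ell\le n/2$ vertices. Deleting them and cutting at the boundaries of the cells leaves at most $10M$ subpaths. One has at least $n/(20M)\ge\ell n/(R^{25}k)$ vertices, and we take $J$ inside it. The last assertion follows from Lemma~\ref{lem:shorten}(ii).
\end{proof}

Note that $R\ell\le|J|\le n/2$, and that only the first $4\ell$ and the last $4\ell$ vertices of $J$ can have neighbours outside $J$.

\begin{proof}[Proof of Theorem~\ref{thm:four} and of the first part of Theorem~\ref{thm:three}]
Let $G$ be $\kappa$-connected, with $\kappa\in\{3,4\}$. In $G[V(J)]$, contract the first $4\ell$ vertices of $J$ to $a$ and the last $4\ell$ to $b$. The resulting graph is $\ell$-short. It is $\kappa$-anchored at $a,b$, since a set which cuts off a component with neither anchor is also a cut of $G$. It has an $ab$-path with at least $|J|/2$ vertices.

If $\kappa=4$, Proposition~\ref{prop:anchored} gives $n/k\le R^{25}2^{O(\sqrt{\log\ell})}\le2^{O(\sqrt{\log n})}$. This contradicts the hypothesis when $A$ is large. If $\kappa=3$, the proposition gives
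\begin{equation}\label{eq:three}
n/k=O\big(R^{25}\sqrt\ell\,\big).
\end{equation}
Since $\ell<Kk$, this contradicts $n\ge R^{26}k^{3/2}$. So no length in the middle range is missing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Split $J$ into two halves, and let $F$ be the set of edges of $G$ between them. The cycle $C$ has exactly one edge in $F$. Let $Z$ be a shortest cycle with an odd number of edges in $F$. A shortcut between two vertices of $Z$ would give two shorter closed walks, one of which uses $F$ an odd number of times and so contains such a cycle. Hence $Z$ is isometric, and $|Z|\le g$.

List the vertices of $Z$ which lie in $J$, in their cyclic order on $Z$. This list passes from one half of $J$ to the other an even number of times, and an odd number of these passages are edges of $F$. So some subpath $Q$ of $Z$ joins the two halves and has non-empty interior, lying outside $J$. One end of $Q$ is among the first $4\ell$ vertices of $J$, and the other is among the last $4\ell$. The subpath $J'$ of $J$ between these ends has at least $\ell$ vertices.

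Let $q\le g$ be the number of inner vertices of $Q$. If $\ell\ge(1+\eps)g$, then $\ell-q\ge K\ell/R$, as $n$ is large in terms of $\eps$. By Lemma~\ref{lem:shorten}(i), we can shorten $J'$ to exactly $\ell-q$ vertices while keeping its ends. Together with $Q$, this gives a cycle of length $\ell$, a contradiction.
\end{proof}

\subsection{A 3-connected graph with a gap}

We now prove the second part of Theorem~\ref{thm:three}. Let $t\ge3$.

A \emph{bead} consists of $t$ disjoint cliques of order $t$, and one further vertex $x$ adjacent to all their vertices. The $j$th clique has two distinguished vertices $p_j,q_j$, and we add the edges $p_jp_{j+1}$ and $q_jq_{j+1}$ for $j<t$. Write $p=p_1$ and $q=q_1$. A bead is 3-connected. It has a Hamilton path from $p$ to $x$, which covers the cliques in order. In contrast, a $pq$-path avoiding $x$ uses only two vertices of each clique before the last one that it reaches, and so has at most $3t-2$ vertices.

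A \emph{chain} consists of $t$ beads. The vertices $x$ and $q$ of each bead are joined to the vertices $p$ and $x$ of the next, respectively. A \emph{spider} is obtained from a tree with a centre and three legs of $t^2$ vertices each, by replacing every vertex with a triangle and joining adjacent triangles completely.

Take the Tutte--Coxeter graph, which is a 3-connected Hamiltonian cubic graph of girth $8$ on $30$ vertices, and fix a Hamilton cycle in it. Replace each vertex by a spider, attaching its three edges to the tips of the three legs. Choose a leg whose edge is on the Hamilton cycle, and two consecutive triangles $T,T'$ in the middle of this leg. Delete the edges between them and insert a chain. That is, join $p$ and $x$ of the first bead to distinct vertices of $T$, and join $x$ and $q$ of the last bead to distinct vertices of $T'$. Call the resulting graph $G$.

The graph $G$ has more than $t^3+16t^2$ vertices. It is covered by $30(3t^2+1)+t^2\le100t^2$ cliques, which bounds $\alpha(G)$. It is Hamiltonian: follow the fixed Hamilton cycle, and cover the third leg of each spider by going out from the centre and back.

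To check 3-connectivity, delete at most two vertices. Outside the chain there are $31$ trees of triangles, and each stays connected. There are two disjoint $TT'$-paths through the chain, which in each bead use the vertex $x$ and the edge $pq$. If one of them survives, the $31$ parts remain connected to each other, because the Tutte--Coxeter graph is 3-edge-connected. If both are destroyed, then all edges between spiders survive, and the same conclusion holds. Finally, a vertex of a bead has three paths inside the bead to $p$, $q$ and $x$ which meet only at that vertex. They extend disjointly along the two $TT'$-paths, from $p$ and $x$ to $T$ and from $q$ to $T'$. One of the three survives, so $G$ is 3-connected.

A cycle which uses an edge between two spiders passes through at least eight spiders, each time from tip to tip. Its length exceeds $16t^2$. Any other cycle lies in one spider, possibly including the chain. If it has vertices on both sides of a bead, then it uses all four edges leaving that bead. Two of these are at $x$, so the cycle meets the bead in $x$ and a $pq$-path avoiding $x$, hence in at most $3t$ vertices. This applies to all beads that it meets, except possibly the first and the last. Its length is therefore at most
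\[
(9t^2+3)+2(t^2+1)+3t^2<15t^2.
\]
So $G$ has no cycle with length in $[15t^2,16t^2]$. \qed

\section{Concluding remarks}\label{sec:end}

For each fixed connectivity, we have determined up to a factor $k^{o(1)}$ how many vertices force a Hamiltonian graph with independence number at most $k$ to contain all but the very short cycle lengths. The proof also says something about 3-connected graphs below the threshold $k^{3/2}$. If $n\ge2^{A\sqrt{\log n}}k$, then \eqref{eq:three} gives all lengths from $\ell_0$ up to $\min\{n,(n/k)^2/2^{O(\sqrt{\log n})}\}$. In a ring of cliques, the initial interval of lengths stops at $n/k$.

The factor $2^{O(\sqrt{\log n})}$ arises in both Proposition~\ref{prop:cells} and Proposition~\ref{prop:anchored}, each time from a constant loss at about $\sqrt{\log n}$ scales. We do not know whether it is needed.

\begin{prob}
Is there a constant $A$ such that every 3-connected Hamiltonian graph with $\alpha(G)\le k$ and $n\ge Ak^{3/2}$ vertices has cycles of all lengths from $5$ to $n$?
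\end{prob}

\begin{prob}
Is there a constant $A$ such that every 4-connected Hamiltonian graph with $\alpha(G)\le n/(A\log n)$ has cycles of all lengths from $A\log n$ to $n$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{bondy} J. A. Bondy, Pancyclic graphs: recent results, in \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10 (1975), 181--187.

\bibitem{bl} J. A. Bondy and S. C. Locke, Relative lengths of paths and cycles in 3-connected graphs, \emph{Discrete Math.} 33 (1981), 111--122.

\bibitem{bs} J. A. Bondy and M. Simonovits, Cycles of even length in graphs, \emph{J. Combin. Theory Ser. B} 16 (1974), 97--105.

\bibitem{cfs} Chen, Folz and Shan, A proof of Chv\'atal's toughness conjecture and cycles of consecutive lengths, preprint, arXiv:2612.22466.

\bibitem{ce} V. Chv\'atal and P. Erd\H{o}s, A note on Hamiltonian circuits, \emph{Discrete Math.} 2 (1972), 111--113.

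\bibitem{dank} A. Dankovics, Low independence number and Hamiltonicity implies pancyclicity, arXiv:1809.07736.

\bibitem{dirac} G. A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{dmmps} N. Dragani\'c, R. Montgomery, D. Munh\'a Correia, A. Pokrovskiy and B. Sudakov, Hamiltonicity of expanders: optimal bounds and applications, arXiv:2402.06603.

\bibitem{dms} N. Dragani\'c, D. Munh\'a Correia and B. Sudakov, Pancyclicity of Hamiltonian graphs, arXiv:2209.03325.

\bibitem{dms2} N. Dragani\'c, D. Munh\'a Correia and B. Sudakov, Chv\'atal--Erd\H{o}s condition for pancyclicity, arXiv:2301.10190.

\bibitem{erdos} P. Erd\H{o}s, Some problems in graph theory, in \emph{Hypergraph Seminar} (Columbus, 1972), Lecture Notes in Math. 411, Springer, 1974, 187--190.

\bibitem{efrs} P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau and R. H. Schelp, On cycle-complete graph Ramsey numbers, \emph{J. Graph Theory} 2 (1978), 53--64.

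\bibitem{jo} B. Jackson and O. Ordaz, Chv\'atal--Erd\H{o}s conditions for paths and cycles in graphs and digraphs. A survey, \emph{Discrete Math.} 84 (1990), 241--254.

\bibitem{kls} P. Keevash, E. Long and J. Skokan, Cycle-complete Ramsey numbers, \emph{Int. Math. Res. Not.} (2021).

\bibitem{ks} P. Keevash and B. Sudakov, Pancyclicity of Hamiltonian and highly connected graphs, \emph{J. Combin. Theory Ser. B} 100 (2010), 456--467.

\bibitem{ls} C. Lee and B. Sudakov, Hamiltonicity, independence number, and pancyclicity, \emph{European J. Combin.} 33 (2012), 449--457.

\bibitem{letzter} S. Letzter, Pancyclicity of highly connected graphs, arXiv:2306.12579.

\bibitem{lyz} Z. Liu, C. Yang and Q. Zeng, Cycles of length $n-1$ in Hamiltonian graphs with small independence number, preprint, arXiv:2612.30886.

\bibitem{lps} A. Lubotzky, R. Phillips and P. Sarnak, Ramanujan graphs, \emph{Combinatorica} 8 (1988), 261--277.

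\bibitem{ver} J. Verstra\"ete, On arithmetic progressions of cycle lengths in graphs, \emph{Combin. Probab. Comput.} 9 (2000), 369--373.

\end{thebibliography}

\end{document}
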